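\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,geometry,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Th}{\Theta^t_*}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\UCl}{UCl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rag}{rag}

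\begin{document}

\title[The Square Root of the Inverse Different in Odd Degree]{On the Galois Module Structure of the Square Root of the Inverse Different in Extensions of Odd Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ and an arbitrary finite group $G$ of odd order, we determine the classes in $\Cl(\OO_KG)$ given by the square roots of the inverse differents of weakly ramified $G$-Galois $K$-algebras. They form a subgroup. The result extends to the trace form, and to algebras that share arbitrarily wild completions at finitely many primes. The subgroup is given by the Stickelberger formula of the abelian case, corrected by explicit characters attached to the Bogomolov multiplier of $G$. The correction can be omitted for all $G$ if and only if $K$ has no non-trivial root of unity of odd order.
\end{abstract}

\maketitle
\tableofcontents

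\section{Introduction}\label{s:1}

Fix a number field $K$ and a finite group $G$. The ring of integers of a tame $G$-Galois $K$-algebra is locally free over $\OO_KG$, and one would like to know which elements of the locally free class group $\Cl(\OO_KG)$ arise in this way. For abelian $G$, McCulloh \cite{M2} described them in terms of a Stickelberger map and deduced that they form a group. He then defined this map for all $G$ in \cite{M3}, and asked whether the description survives. Agboola and McCulloh \cite{AM} proved that the classes form a group when $|G|$ is odd and prime to both the class number of $K$ and the number of roots of unity in $K$.

Suppose from now on that $|G|$ is odd. The inverse different of a $G$-Galois $K$-algebra $K_h$ then has a square root $A_h$. By Erez \cite{E}, it is locally free exactly when $K_h/K$ is \emph{weakly ramified}, that is, when the second ramification groups vanish. Let $\mathcal{A}(\OO_KG)\subset\Cl(\OO_KG)$ be the set of the resulting classes $\cl(A_h)$. Together with its trace form, $A_h$ has a finer class in a unitary class group $\UCl(\OO_KG)$, and we write $\mathcal{A}_u(\OO_KG)$ for the set of these.

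Earlier work on the structure of these sets concerns abelian $G$. Tsang \cite{T1} showed that the classes of the tame algebras form a group with a Stickelberger description. She also showed that this group contains $\cl(A_h)$ when every wild prime is unramified over $\QQ$ and has prime ramification index in $K_h/K$. In \cite{T2} she removed these hypotheses after extension of scalars to the maximal order, and in \cite{T3} she treated the tame classes in $\UCl(\OO_KG)$. For non-abelian $G$, the introduction of \cite{AM} suggests that the theorem quoted above should have an analogue for $A_h$.

We determine both sets with no hypothesis on $K$, on $G$, or on the wild primes. The notation below is that of the abelian theory and is recalled in Sections~\ref{s:3} to~\ref{s:5}. The only new object is $J^0(\Lambda)$, a subgroup of finite index in the id\`ele group $J(\Lambda)$, cut out by explicit cyclotomic characters (Definition~\ref{def:psi}). In Section~\ref{s:10}, we prove:

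\begin{thm}\label{thm:A}
Let $K$ be a number field and $G$ a finite group of odd order.
\begin{enumerate}[(a)]
\item The sets $\mathcal{A}(\OO_KG)$ and $\mathcal{A}_u(\OO_KG)$ are subgroups of $\Cl(\OO_KG)$ and $\UCl(\OO_KG)$. Each consists of the classes $j(c)$ for which
\[
\rag(c)\in\HH(K)\cdot\prod_v\HH(\OO_v)\cdot\Th(J^0(\Lambda)).
\]
\item Every class in either set comes from a tame field extension of $K$, which may be taken to be unramified at any given finite set of primes.
\end{enumerate}
\end{thm}

Weak ramification can be dropped as well. Suppose that $K_h$ and $K_{h_0}$ have isomorphic completions at the primes of a finite set $T$ and are weakly ramified elsewhere. Although $A_h$ and $A_{h_0}$ need not be locally free, they have a relative class $\cl(A_h:A_{h_0})$ in each of the two class groups. If the locally free module $P$ of rank one represents it, then $A_h\oplus\OO_KG\simeq A_{h_0}\oplus P$. Let $J^0_T(\Lambda)$ consist of the elements of $J^0(\Lambda)$ with trivial components on $T$. Theorem~\ref{thm:A} is the case $h_0=1$, $T=\emptyset$ of the following.

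\begin{thm}\label{thm:B}
Let $K$ be a number field, $G$ a finite group of odd order, and $K_{h_0}$ any $G$-Galois $K$-algebra. Let $T$ be a finite set of primes outside which $K_{h_0}$ is weakly ramified. Let $K_h$ range over the $G$-Galois $K$-algebras that have the same completions as $K_{h_0}$ on $T$ and are weakly ramified outside $T$. The following hold in both class groups.
\begin{enumerate}[(a)]
\item The classes $\cl(A_h:A_{h_0})$ form a subgroup which is independent of $h_0$. It consists of the $j(c)$ for which
\begin{equation}\label{eq:main}
\rag(c)\in\HH(K)\cdot\prod_{v\notin T}\HH(\OO_v)\cdot\Th(J^0_T(\Lambda)).
\end{equation}
\item Every such class comes from a field $K_h$ which is tame outside $T$ and unramified at any given finite set of primes disjoint from $T$.
\end{enumerate}
\end{thm}

The direct generalization of the abelian formula has $J(\Lambda)$ in place of $J^0(\Lambda)$ in Theorem~\ref{thm:A} (a). Call the resulting group of classes $\St(\OO_KG)$. Let $w_K$ be the number of roots of unity of odd order in $K$. Let $B_0(G)$ be the \emph{Bogomolov multiplier}, the group of classes in $H^2(G,\QQ/\ZZ)$ that vanish on all abelian subgroups. In Section~\ref{s:11}, we prove:

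\begin{thm}\label{thm:C}
Let $K$ be a number field.
\begin{enumerate}[(a)]
\item For $G$ of odd order, the index of $\mathcal{A}(\OO_KG)$ in $\St(\OO_KG)$ divides the order of the $w_K$-torsion subgroup of $B_0(G)$.
\item For every prime $p$ dividing $w_K$, there is a $p$-group $G$ of class two for which this index is not one.
\end{enumerate}
Thus $\mathcal{A}(\OO_KG)=\St(\OO_KG)$ for all $G$ of odd order if and only if $w_K=1$. The same statements hold in the unitary class group.
\end{thm}

The main tool is Theorem~\ref{thm:E}. It solves embedding problems with prescribed completions, in such a way that all other ramified primes split in a given field. Without this last condition, such a statement is the Grunwald problem with Brauer--Manin obstruction. That problem was solved for solvable groups by Demeio \cite{D}, after work of Neukirch \cite{N} and Harpaz--Wittenberg \cite{HW}. We need the splitting condition, because every ramified prime moves the class of $A_h$, and so we give a complete proof. Its plan is Demeio's: descend one abelian layer at a time, and kill the next obstruction by controlling its differences of order at most three. Our averaging argument plays the role of the combinatorial lemma of A.~Smith used in \cite{D}.

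The paper is organized as follows. Sections~\ref{s:2} to~\ref{s:4} set up resolvends, class groups, and the Stickelberger map. Sections~\ref{s:5} and~\ref{s:6} factor the resolvends of local generators, first in the tame case and then in the wild case. Sections~\ref{s:7} to~\ref{s:9} are devoted to Theorem~\ref{thm:E}. The last two sections prove the theorems above.

\medskip
\noindent\textbf{Notation and Conventions.} The number field $K$ and the group $G$ of odd order are fixed. All primes are finite, and all cochains are continuous. The letter $F$ stands for $K$ or a completion $K_v$, with algebraic closure $F^c$ and absolute Galois group $\Omega_F$. We write $\Omega=\Omega_K$, $\Omega_v=\Omega_{K_v}$ and $\OO_v=\OO_{K_v}$, and $\OO_v^{nr}$ is the ring of integers of the maximal unramified extension of $K_v$. We choose embeddings $K^c\to K_v^c$, so that $\Omega_v\subset\Omega$.

We fix primitive roots of unity $\zeta_m\in K^c$ with $\zeta_{mm'}^{m'}=\zeta_m$, and embed $\mu_m$ in $\QQ/\ZZ$ by $\zeta_m\mapsto1/m$. The cyclotomic character is $\kappa$, and $\mu_K=\mu_{w_K}$. The involution of $F^cG$ induced by $s\mapsto s^{-1}$ is $[-1]$. We write $\inv_v$ for the invariant map on the Brauer group of $K_v$. A global class of odd order has invariants summing to zero over the finite primes.

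\section{Galois Algebras and Resolvends}\label{s:2}

For $h\in\Hom(\Omega_F,G)$, let $F^h$ be the fixed field of $\ker(h)$. The algebra $F_h$ consists of the maps $a:G\to F^h$ with $a(h(\omega)s)=\omega(a(s))$, and $G$ acts by $(s\cdot a)(t)=a(ts)$. This identifies isomorphism classes of $G$-Galois $F$-algebras with conjugacy classes of homomorphisms. The ideal $A_h$ consists of the $a\in F_h$ with values in $A_{F^h/F}$, and its formation commutes with completion. For $F=K$ we write $h_v=h|_{\Omega_v}$.

The \emph{resolvend} of a map $a:G\to F^c$ is $\rr_G(a)=\sum_sa(s)s^{-1}$. The map $\rr_G$ is left $F^cG$-linear, and $a\in F_h$ if and only if
\begin{equation}\label{eq:res}
\omega(\rr_G(a))=\rr_G(a)h(\omega)\qquad\text{for all }\omega\in\Omega_F.
\end{equation}
Moreover $\rr_G(a)\rr_G(a)^{[-1]}=\sum_s\Tr(a\,(s\cdot a))s$. Since $A_h$ is self-dual for the trace form, it follows that
\begin{equation}\label{eq:gen}
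a\in A_h\ \text{ and }\ \rr_G(a)\rr_G(a)^{[-1]}=1\quad\Longrightarrow\quad A_h=\OO_FG\cdot a.
\end{equation}

We treat the two class groups at the same time.

\begin{definition}
For a commutative $\OO_K$-algebra $\mathfrak{o}$, put $\GG(\mathfrak{o})=(\mathfrak{o}G)^\times$ in the \emph{linear case}. In the \emph{unitary case}, let $\GG(\mathfrak{o})$ consist of the $x\in\mathfrak{o}G$ of augmentation $1$ with $xx^{[-1]}=1$. A \emph{generator} of $F_h$ is an $a\in F_h$ with $\rr_G(a)\in\GG(F^c)$. It is a generator of $A_h$ if also $A_h=\OO_FG\cdot a$.
\end{definition}

Every $F_h$ has a generator, because Galois algebras of odd degree have self-dual normal bases \cite{BL}; the augmentation is adjusted by a sign.

\begin{lem}\label{lem:smooth}
The group scheme $\GG$ is smooth with connected fibres. If $v\nmid|G|$, it becomes a product of general linear groups over $\OO_v^{nr}$.
\end{lem}
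\begin{proof}
The linear case is clear. No non-trivial element of $G$ is conjugate to its inverse, so no non-trivial simple module over an algebraically closed field is self-dual. For $v\nmid|G|$, the involution therefore interchanges the non-trivial matrix factors of $\OO_v^{nr}G$ in pairs. If $v$ divides $|G|$, then $2$ is invertible and the unitary group is smooth. The geometric special fibre of $\GG$ is then an extension of a product of general linear groups by a group which the Cayley transform identifies with the space of skew elements in the radical.
\end{proof}

\section{Class Groups and Reduced Resolvends}\label{s:3}

In the linear case, let $R$ be the group of virtual characters of $G$. In the unitary case, let $R$ be its quotient by the trivial character and all $\chi+\bar\chi$. Let $R^0$ be the kernel of $\det:R\to\Hom(G,(K^c)^\times)$, and put
\[
Z(F)=\Hom_{\Omega_F}(R,(F^c)^\times),\qquad\HH(F)=\Hom_{\Omega_F}(R^0,(F^c)^\times).
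\]
Restriction to $R^0$ is denoted by $\rag$. Galois cohomology gives an exact sequence
\[
1\longrightarrow G^{ab}\longrightarrow Z(F)\xrightarrow{\ \rag\ }\HH(F)\xrightarrow{\ \delta\ }\Hom(\Omega_F,G^{ab}).
\]
For $x\in\GG(F^c)$, let $\Det(x)(\chi)$ be the determinant of $x$ in a representation with character $\chi$. This is a homomorphism on $R$, and the subgroup $G^{ab}$ above is $\Det(G)$. The \emph{reduced resolvend} of a generator $a$ of $F_h$ is $r_G(a)=\rag(\Det\rr_G(a))$. By (\ref{eq:res}), it lies in $\HH(F)$, and $\delta(r_G(a))$ is the composite $h^{ab}$ of $h$ with $G\to G^{ab}$.

Let $J(Z)$ be the restricted product of the $Z(K_v)$ with respect to the unit-valued homomorphisms. The quotient
\[
J(Z)\Big/\Big(Z(K)\prod_v\Det\GG(\OO_v)\Big)
\]
is Fr\"ohlich's description of $\Cl(\OO_KG)$ in the linear case \cite[Chapter I]{F}. In the unitary case we take it as the definition of $\UCl(\OO_KG)$; for abelian $G$ this is the group studied in \cite{T3}. We write $j(c)$ for the class of $c\in J(Z)$.

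\begin{definition}\label{def:cl}
Let $h,h_0\in\Hom(\Omega,G)$ be weakly ramified outside a finite set $T$, with $h_v=t_v^{-1}h_{0,v}t_v$ and $t_v\in G$ for $v\in T$. Choose generators $a,a_0$ of $K_h,K_{h_0}$. For $v\notin T$, choose generators $a_v,a_{0,v}$ of $A_{h_v},A_{h_{0,v}}$; they exist by Theorem~\ref{thm:local} below. Define $\cl(A_h:A_{h_0})=j(c)$, where
\[
c_v=\frac{\Det\rr_G(a_0)}{\Det\rr_G(a)}\cdot
\begin{cases}
\Det(t_v)&\text{if }v\in T,\\
\Det\rr_G(a_v)/\Det\rr_G(a_{0,v})&\text{if }v\notin T.
\end{cases}
\]
For $T=\emptyset$ and $h_0=1$, this class is $\cl(A_h)$.
\end{definition}

Other choices change $c$ by an element of $Z(K)\prod_v\Det\GG(\OO_v)$. Note that $c_v$ is the determinant, in the bases $a_0$ and $a$, of an isomorphism $A_{h_{0,v}}\to A_{h_v}$.

\begin{remark}
The Hasse principle and strong approximation for simply connected groups \cite[Theorems 6.6 and 7.12]{PR} give these classes their usual meaning, which is not needed in the proofs. In the linear case, $\cl(A_h)$ determines $A_h$ up to isomorphism, and the relative class has the property stated before Theorem~\ref{thm:B}. In the unitary case, $\cl(A_h)$ determines $(A_h,\Tr)$ up to $G$-isometry if $K$ has a complex place or $G$ is abelian. For totally real $K$ and non-abelian $G$, the isometry class may be a finer invariant, and we do not determine it.
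\end{remark}

\section{The Modified Stickelberger Transpose}\label{s:4}

We first recall the construction of \cite{M3}, with the symmetric normalization of \cite{T1,ABCK}. For a character $\chi$ and $s\in G$, write the eigenvalues of $s$ as $\zeta_{|s|}^{k_i}$ with $|k_i|<|s|/2$, and put $\langle\chi,s\rangle_*=\sum_ik_i/|s|$. This extends to $\chi\in R$, and it is an integer if and only if $(\det\chi)(s)=1$.

Let $\mathcal{C}$ be the set of non-trivial conjugacy classes of $G$, with $\omega\in\Omega$ acting through $s\mapsto s^{1/\kappa(\omega)}$. Then $\langle\omega\chi,\omega C\rangle_*=\langle\chi,C\rangle_*$. Put $\Lambda(F)=\Map_{\Omega_F}(\mathcal{C},F^c)$, and define
\[
\Th:\Lambda(F)^\times\longrightarrow\HH(F);\qquad\Th(g)(\chi)=\prod_{C\in\mathcal{C}}g(C)^{\langle\chi,C\rangle_*}.
\]
The algebra $\Lambda(K)$ is the product, over representatives $C$ of the orbits, of the fixed fields $K(C)$ of the stabilizers. Let $J(\Lambda)$ be its group of finite id\`eles, which is a restricted product of the $\Lambda(K_v)^\times$. We apply $\Th$ and $\rag$ to id\`eles componentwise.

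Let $\mathcal{B}(G)\subset H^2(G,\mu_K)$ be the group of central extensions $\tilde G$ of $G$ by $\mu_K$ in which commuting elements of $G$ have commuting lifts. It contains the group $\mathcal{B}_{ab}(G)=\mathrm{Ext}(G^{ab},\mu_K)$. By the universal coefficient theorem,
\begin{equation}\label{eq:B0}
\mathcal{B}(G)/\mathcal{B}_{ab}(G)\simeq B_0(G)[w_K].
\end{equation}

\begin{definition}\label{def:psi}
Let $b\in\mathcal{B}(G)$ and $s\in C\in\mathcal{C}$. For $\omega\in\Omega_{K(C)}$, choose $t\in G$ with $tst^{-1}=s^{\kappa(\omega)}$ and lifts $\tilde s,\tilde t\in\tilde G$, and put
\[
\psi_{b,C}(\omega)=\tilde t\,\tilde s\,\tilde t^{-1}\tilde s^{-\kappa(\omega)}\in\mu_K\subset\QQ/\ZZ.
\]
Let $\psi_b:J(\Lambda)\to\QQ/\ZZ$ be given on the factor $K(C)$ by the composite of $\psi_{b,C}$ with the Artin map. Define
\[
J^0(\Lambda)=\bigcap_{b\in\mathcal{B}(G)}\ker(\psi_b).
\]
\end{definition}

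The value $\psi_{b,C}(\omega)$ does not depend on $t$, as $b\in\mathcal{B}(G)$. Since $\kappa\equiv1\pmod{w_K}$, it does not depend on $\tilde s$, it is a homomorphism in $\omega$, and it is unchanged when $C$ moves in its orbit. It factors through $\kappa$ modulo $w_K|G|$, and it is additive in $b$. Hence $J^0(\Lambda)$ is an open subgroup containing $\Lambda(K)^\times$. The characters $\psi_{b,C}$ are an explicit form of the residues of Brauer classes on classifying stacks studied in \cite{LS}.

\section{Decomposition of Local Tame Resolvends}\label{s:5}

Let $F=K_v$, with uniformizer $\pi$ and residue field of order $q$ and characteristic $p$. Choose compatible roots $\pi^{1/m}$ for $p\nmid m$. The tame quotient of $\Omega_v$ is generated by the inertia element $\sigma$ with $\sigma(\pi^{1/m})=\zeta_m\pi^{1/m}$ and the Frobenius element $\phi$ fixing all $\pi^{1/m}$, subject to $\phi\sigma\phi^{-1}=\sigma^q$. For $m\mid q-1$, a central extension of this group by $\mu_m$ has local invariant
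\begin{equation}\label{eq:inv}
\tilde\phi\,\tilde\sigma\,\tilde\phi^{-1}\tilde\sigma^{-q}\in\mu_m\subset\QQ/\ZZ.
\end{equation}
It suffices to check this on the cup product of the unramified character with the Kummer class of $\pi$, which generates. There it holds up to a sign independent of $v$, and we normalize the maps $\inv_v$ so that the sign is $+$.

Let $\mathcal{U}=\GG(\OO_v^{nr})$. By Lemma~\ref{lem:smooth} and the theorems of Lang and Hensel, every $t\in G$ equals $x^{-1}\phi(x)$ for some $x\in\mathcal{U}$. Define
\[
\HH(\OO_v)=\{\rag(\Det x):x\in\mathcal{U},\ x^{-1}\phi(x)\in G\}.
\]
Thus $\delta$ maps $\HH(\OO_v)$ onto the group of unramified homomorphisms. For the linear case of the next lemma, compare \cite{AM}.

\begin{lem}\label{lem:nr}
The set $\HH(\OO_v)$ is a group, and the kernel of $\delta$ on it is the open subgroup $\rag(\Det\GG(\OO_v))$ of $\HH(K_v)$. If $v\nmid|G|$, then $\HH(\OO_v)$ contains every unit-valued element of $\HH(K_v)$.
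\end{lem}
\begin{proof}
We claim that $\Det x\in\Det\GG(\OO_v)$ whenever $x\in\mathcal{U}$ and $x^{-1}\phi(x)\in[\mathcal{U},\mathcal{U}]$. Modulo $\pi^k$, the group $\mathcal{U}$ is the group of geometric points of a connected algebraic group over the residue field \cite{G}, and hence so is its commutator subgroup. Lang's theorem gives $x'\in[\mathcal{U},\mathcal{U}]$ such that $xx'^{-1}$ is fixed by $\phi$ modulo $\pi^k$. So $xx'^{-1}$ is congruent to an element of $\GG(\OO_v)$. As $\Det x'=1$ and $\GG(\OO_v)$ is compact, the claim follows on letting $k$ grow.

The claim gives the kernel of $\delta$, which is open because $\rag\circ\Det$ is a surjection of algebraic groups. If $x_i^{-1}\phi(x_i)=t_i$ and $t_3=t_1t_2^{-1}$, then the claim applies to $x_1x_2^{-1}x_3^{-1}$. Hence $\HH(\OO_v)$ is a group.

If $v\nmid|G|$, a unit-valued element has unramified image under $\delta$. Modulo $\HH(\OO_v)$, it therefore comes from a unit-valued element of $Z(K_v)$. The latter lies in $\Det\GG(\OO_v)$ by Lang's theorem, since $\ker(\Det)$ is a product of special linear groups over $\OO_v^{nr}$.
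\end{proof}

If $\Omega_v$ fixes the class of $s\in G$, let $f_{v,s}\in\Lambda(K_v)^\times$ take the value $\pi$ at this class and $1$ elsewhere, with $f_{v,1}=1$. The factorization below is that of \cite{T1} and \cite[Section 4]{ABCK}.

\begin{prop}\label{prop:tame}
Let $h\in\Hom(\Omega_v,G)$ be tame and $s=h(\sigma)$. Then $A_h$ has a generator $a$ with $r_G(a)\in\HH(\OO_v)\Th(f_{v,s})$. Moreover $\psi_b(f_{v,s})=\inv_v(h^*b)$ for all $b\in\mathcal{B}(G)$.
\end{prop}
\begin{proof}
Put $t=h(\phi)$ and $e=|s|$, and let
\[
\rr_s=\sum_{|k|<e/2}\pi^{k/e}\cdot\frac1e\sum_{i=0}^{e-1}\zeta_e^{-ik}s^i.
\]
Then $\sigma(\rr_s)=\rr_ss$, $\phi(\rr_s)=t^{-1}\rr_st$, $\rr_s\rr_s^{[-1]}=1$, and $\Det(\rr_s)(\chi)=\pi^{\langle\chi,s\rangle_*}$. Choose a unitary $x\in\mathcal{U}$ with $\phi(x)=xt$. The element $x\rr_s$ satisfies (\ref{eq:res}), and its coefficients are integral multiples of $\pi^{(1-e)/2e}$. By (\ref{eq:gen}), it is the resolvend of a generator of $A_h$.

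Now lift $s$ to an element $\tilde s\in\tilde G$ of order prime to $p$. Then $\psi_b(f_{v,s})=\tilde t\tilde s\tilde t^{-1}\tilde s^{-q}$, and this has order prime to $p$. The $p$-part of $h^*b$ vanishes, since the tame quotient has $p$-cohomological dimension one. The remaining part is computed by (\ref{eq:inv}).
\end{proof}

For $b\in\mathcal{B}_{ab}(G)$, the map $\bar h\mapsto\bar h^*b$ on $\Hom(\Omega_F,G^{ab})$ is a connecting homomorphism. In particular it is additive, and locally it kills the unramified $\bar h$.

\begin{lem}\label{lem:ab}
For $b\in\mathcal{B}_{ab}(G)$ and $g\in J(\Lambda)$, we have $\psi_b(g)=\sum_v\inv_v((\delta\Th(g_v))^*b)$.
\end{lem}
\begin{proof}
Both sides are continuous characters of $J(\Lambda)/\Lambda(K)^\times$. They agree on the $f_{v,s}$ with $v\nmid|G|$ by Proposition~\ref{prop:tame}. These are uniformizers at the primes of the fields $K(C)$ that have degree one over $K$, so they generate a dense subgroup by Chebotarev's theorem.
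\end{proof}

\section{Decomposition of Local Wild Resolvends}\label{s:6}

We keep $F=K_v$, and extend Proposition~\ref{prop:tame} as follows.

\begin{thm}\label{thm:local}
Let $h\in\Hom(\Omega_v,G)$ be weakly ramified. Then $A_h$ has a generator $a$ with $r_G(a)=u\Th(g)$, where $u\in\HH(\OO_v)$, $g\in\Lambda(K_v)^\times$, and $\psi_b(g)=\inv_v(h^*b)$ for all $b\in\mathcal{B}(G)$.
\end{thm}

We may assume that $h$ is wild, so $p$ is odd. We first enlarge $F^h$. Let $F_0/F$ be its maximal tame subextension, with ramification index $e$. The unramified extension $F_1$ of $F_0$ of degree $e$ contains $\mu_e$ and $\pi^{1/e}$. In this section, $k$ is the residue field of $F_1$ and $q=|k|$, and $[c]$ is the Teichm\"uller lift of $c\in k$. Let $y$ satisfy
\[
y^q-y=\pi^{-1/e}.
\]
Then $F_1(y)/F_1$ is totally ramified of degree $q$, with uniformizer $1/y$, and $py^{q-1}$ has positive valuation. Hensel's lemma gives a power series $z(X)$ with integral coefficients, congruent to $1$, such that
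\[
z^q-z+y^{q-1}\sum_{0<i<q}\binom qiX^{i-1}z^i=0.
\]
Substitution shows that the conjugates of $y$ over $F_1$ are
\begin{equation}\label{eq:conj}
\sigma_c(y)=y+[c]\,z([c]/y)\qquad(c\in k).
\end{equation}
So $F_1(y)/F_1$ is Galois with group $W=\{\sigma_c\}\simeq k$, and its only ramification break is $1$.

Let $F'/F_1$ be unramified of degree $p$, and put $L=F'(y)$. By local class field theory, the maximal abelian extension of $F_1$ of exponent $p$ and conductor at most $2$ has degree $pq$, so it is $L$. Hence $F^h\subset L$.

Each $\tau\in\Gal(F'/F)$ multiplies $\pi^{-1/e}$ by some $\zeta\in\mu_e\subset\mu_{q-1}$, and extends to $L$ by $\tau(y)=\zeta y$. These extensions form a group $\Delta$ fixing $y^{q-1}$. Thus $L/F$ is Galois with group $D=W\rtimes\Delta$ of odd order, and $\tau$ acts on $W=k$ by $c\mapsto\zeta^{-1}\tau(c)$. For $x\in k^\times$, let $m_x$ be the automorphism of the group algebra $LW$ induced by $\sigma_c\mapsto\sigma_{xc}$.

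\begin{lem}\label{lem:ring}
The element $\rr=\sum_c\sigma_c(y^{q-1})\sigma_c^{-1}$ is a unit of a subring $\mathfrak{B}$ of $LW$ which is stable under all $m_x$, and whose elements have coefficients in $A_{L/F'}=y^{q-1}\OO_L$.
\end{lem}
\begin{proof}
The elements $\theta_i=\sum_c[c]^i\sigma_c^{-1}$ for $0\le i\le q-1$, with $0^0=1$, form a basis of $\OO_LW$. Let $\mathfrak{B}$ be the $\OO_L$-span of the $y^{q-1-i}\theta_i$. It contains $\OO_LW$ and is stable under the $m_x$. It contains $\rr$, because (\ref{eq:conj}) expresses $\sigma_c(y)/y$ as an integral power series in $[c]/y$.

We check that $\mathfrak{B}$ is a ring. We have $\theta_0^2=q\theta_0$. For $i+j>0$, the coefficient $\sum_x[x]^i[c-x]^j$ of $\sigma_c^{-1}$ in $\theta_i\theta_j$ is homogeneous of degree $i+j$ under $k^\times$. So only $\theta_l$ with $l\equiv i+j\pmod{q-1}$ can occur in $\theta_i\theta_j$. Modulo $p$, this coefficient is a polynomial in $c$ of degree at most $i+j-(q-1)$. Hence $\theta_i\theta_j$ is an integral combination of the $\theta_l$ with $l\le i+j-(q-1)$ and, if $i+j<q$, of $p\theta_{i+j}$. This suffices, as $py^{q-1}$ is integral.

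Finally, $\rr\rr^{[-1]}$ lies in $\mathfrak{B}\cap F'W=\OO_{F'}W$, which is a local ring. Its augmentation is $\Tr_{L/F'}(y^{q-1})^2=(q-1)^2$, so it is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $G=D$ and $h$ is the natural map. For $x\in k$, let $\upsilon(x)$ be the integer of absolute value less than $p/2$ that represents $\Tr_{k/\FF_p}(x)$. Put
\[
\rr'=\prod_{x\in k^\times}m_{1/x}(\rr)^{-\upsilon(x)}\in\mathfrak{B}.
\]
The operator used here is a symmetric form of the Stickelberger element of \cite{M1}. As $\upsilon$ is odd, $\rr'$ has augmentation $1$ and $\rr'\rr'^{[-1]}=1$.

Let $\omega=w\tau$ with $w\in W$ and $\tau\in\Delta$. Acting on coefficients, we have $\omega(\rr)=\tau^{-1}\rr w\tau$. Conjugation by $\tau$ carries $m_x$ to $m_{\tau(x)}$, and $\upsilon(\tau(x))=\upsilon(x)$. Also $-\sum_{x\ne0}\Tr_{k/\FF_p}(x)/x=1$ in $k$. Therefore $\omega(\rr')=\tau^{-1}\rr'w\tau$ too.

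Let $\rr_0\in F'\Delta$ be the resolvend constructed in Proposition~\ref{prop:tame} for $F'/F$. Then $\rr_0\rr'$ satisfies (\ref{eq:res}), and its coefficients lie in $A_{F'/F}A_{L/F'}=A_{L/F}$. By (\ref{eq:gen}), it is the resolvend of a generator $a$ of $A_h$.

The characters of $W$ are $\chi_x(\sigma_c)=\zeta_p^{\upsilon(xc)}$ for $x\in k$, and $\langle\chi_x,\sigma_c\rangle_*=\upsilon(xc)/p$. Put $\gamma_c=\chi_{1/c}(\rr)^{-1}$ for $c\ne0$. A change of variable gives $\chi_x(\rr')=\prod_{c\ne0}\gamma_c^{\upsilon(xc)}$. Restricting characters of $D$ to $W$, we obtain
\[
\rag(\Det\rr')=\Th(g'),\qquad\text{where }g'(C)=\prod_{\sigma_c\in C}\gamma_c^{\,p}.
\]
If $\omega\in\Omega_v$ has image $w\tau$, the formula for $\omega(\rr)$ gives $\omega(\gamma_c^p)=\gamma_{c'}^p$, where $\sigma_{c'}=\tau\sigma_c^{1/\kappa(\omega)}\tau^{-1}$. So $g'$ is equivariant. Together with the factorization of $\rr_0$, this gives $r_D(a)=u\Th(g)$.

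Every Sylow subgroup of $D$ has an abelian normal subgroup with cyclic quotient. Such groups have trivial Bogomolov multiplier \cite[Lemma 4.9]{B}, so $B_0(D)=0$. By (\ref{eq:B0}), Lemma~\ref{lem:ab} applies to all $b\in\mathcal{B}(D)$. Since $h^{ab}=\delta(u)\delta\Th(g)$ with $\delta(u)$ unramified, it gives $\psi_b(g)=\inv_v(h^*b)$.

In general, $h$ factors through a homomorphism $D\to G$. The image of $\rr_0\rr'$ in $F^cG$ has coefficients in $\Tr_{L/F^h}(A_{L/F})$. This ideal lies in $A_{F^h/F}$, by duality from $A_{F^h/F}\subset A_{L/F}$. So the image is the resolvend of a generator of $A_h$. It has the required factorization, in which the new value of $g$ at a class of $G$ is the product of the old values at the classes of $D$ above it. The equality $\psi_b(g)=\inv_v(h^*b)$ persists, by the compatibility of the Artin map with norms.
\end{proof}

\section{An Approximation Theorem}\label{s:7}

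In Sections~\ref{s:7} to~\ref{s:9}, let $n$ be an odd integer and $\mu=\bigcup_k\mu_{n^k}$, written additively.

\begin{definition}
An \emph{embedding problem} $(E,U)$ consists of a surjection $E\to\Omega$ of profinite groups whose kernel $N$ has order dividing $n$, and an open normal subgroup $U$ of $E$ with $U\cap N=1$. We identify $U$ with its image $\Omega_M$, and let $U^0$ be the subgroup of $U$ acting trivially on $\mu$. Let $B(E,U)\subset H^2(E,\mu)$ consist of the extensions in which lifts of $s$ and $tu$ commute, for all commuting $s,t\in N$ and all $u\in U^0$.

A lift $h_v:\Omega_v\to E$ of the inclusion $\Omega_v\subset\Omega$ is \emph{unramified} if it maps inertia into $U$. An \emph{adelic point} is a family $(h_v)$ of lifts, almost all unramified. It is \emph{orthogonal} to $b\in H^2(E,\mu)$ if $\sum_v\inv_v(h_v^*b)=0$.
\end{definition}

Note that $U$ centralizes $N$. For any open normal subgroup $U_1\subset U$ of $E$, a lift to $E$ is the same thing as a lift of $\Omega_v\to\Omega/U_1$ to $E/U_1$.

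Fix an adelic point $(h_v)$, and a finite set $S$ containing the primes that divide $n$ or at which $h_v$ is ramified. Call an adelic point $(h'_v)$ a \emph{variant} if $h'_v$ is $N$-conjugate to $h_v$ for $v\in S$, and every $v\notin S$ at which $h'_v$ is ramified splits completely in $M$.

\begin{thm}\label{thm:E}
If $(h_v)$ is orthogonal to $B(E,U)$, then $E\to\Omega$ has a homomorphic section whose restrictions to the $\Omega_v$ form a variant.
\end{thm}

The statement is unaffected if we change an embedding $K^c\to K_v^c$ and conjugate $h_v$ accordingly. We prove it in Section~\ref{s:9}. The first lemma is a version of Harari's formal lemma \cite{H}.

\begin{lem}\label{lem:formal}
If $(h_v)$ is orthogonal to $B(E,U)$, then for every finite subgroup $B$ of $H^2(E,\mu)$, some variant is orthogonal to $B$.
\end{lem}
\begin{proof}
Represent $B$ by cocycles on some $E/U_1$ with values in some $\mu_m$, where $U_1=\Omega_{M_1}\subset U$ and $M_1\supset\mu_{mn}$. A triple $(s,t,u)$ as above defines a character $\chi$ of $B$, given by the commutator of lifts of $tu$ and $s$. These characters generate the annihilator of $B\cap B(E,U)$, which contains the character defined by $(h_v)$.

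Conjugating the triple in $E$ multiplies $\chi$ by a unit. After doing so, there are infinitely many $v\notin S$, unramified in $M_1$, whose Frobenius element in $\Gal(M_1/K)$ is $u$. They split in $M$ and have norm congruent to $1$ modulo $mn$. So $\sigma\mapsto s$, $\phi\mapsto tu$ defines a lift at $v$. By (\ref{eq:inv}) it contributes $\chi$, whereas $h_v$ contributes zero. Finitely many such replacements cancel the character defined by $(h_v)$.
\end{proof}

We will use an invariant of the kind that appears in arithmetic Chern--Simons theory \cite{K}. Let $c$ be a $3$-cocycle of $\Omega$ with values in $\mu$. Let $b_v$ be $2$-cochains on the $\Omega_v$ with $db_v=c$, almost all \emph{unramified}, that is, inflated from the unramified quotient. As $H^3(\Omega,\mu_m)=0$ for odd $m$, we can write $c=db$. Put
\[
\int(c,(b_v))=\sum_v\inv_v(b_v-b).
\]
This does not depend on $b$, nor on the choice of those $b_v$ that are unramified.

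For a surjection $P\to Q$ of profinite groups, with $Q$ acting on $\mu$, let $Y(P,Q)$ be the group of pairs $(c,e)$ with $c\in Z^3(Q,\mu)$, $e\in C^2(P,\mu)$ and $de=c$, modulo the pairs $(db,b+da)$ with $b\in C^2(Q,\mu)$ and $a\in C^1(P,\mu)$. It plays the role of the horizontal Brauer group of \cite{D}.

\begin{lem}\label{lem:rel}
\begin{enumerate}[(a)]
\item If $P\to Q$ has finite kernel and $Q$ is topologically finitely generated, then $Y(P,Q)$ is finite.
\item An adelic point of $(E,U)$ is orthogonal to $B(E,U)$ provided that $\int(c,(h_v^*e))=0$ for all $(c,e)\in Y(E/U^0,\Omega/U^0)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group is an extension of the kernel of inflation on $H^3$ by its cokernel on $H^2$. If $N_1$ is the kernel of $P\to Q$, then both are built from subquotients of $H^1(Q,H^1(N_1,\mu))$ and $H^2(N_1,\mu)$, by the Hochschild--Serre spectral sequence. These groups are finite.

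(b) Represent $b\in B(E,U)$ by an extension $\tilde E$ of $E$ by some $\mu_m$. The preimages $\tilde N$ and $\tilde U^0$ commute. Choose continuous set-theoretic sections over $N$, $U^0$ and $Q=\Omega/U^0$, all denoted by a tilde. For $x,x'\in Q$, write $\tilde x\tilde x'=\nu\eta\,\widetilde{xx'}$, with $\nu\in\tilde N$ and $\eta\in\tilde U^0$ depending continuously on $x,x'$. The products $\tilde s\tilde u\tilde x$ form a section over $E$, and
\[
\tilde s\tilde u\tilde x\cdot\tilde s'\tilde u'\tilde x'=(\tilde s\cdot\tilde x\tilde s'\tilde x^{-1}\cdot\nu)(\tilde u\cdot\tilde x\tilde u'\tilde x^{-1}\cdot\eta)\,\widetilde{xx'}.
\]
So the corresponding cocycle has the form $e-b_0$, with $e$ a cochain on $E/U^0$ and $b_0$ a cochain on $\Omega$. Then $c=de=db_0$ is inflated from both groups, hence from $Q$. By definition, $\sum_v\inv_v(h_v^*b)=\int(c,(h_v^*e))$.
\end{proof}

\section{Construction of Global Cocycles}\label{s:8}

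In this section, $p$ is a prime dividing $n$, and $M/K$ is a finite Galois extension with group $\Gamma$ that contains $\mu_p$. Let $S$ be a finite set containing the primes that divide $n$ or ramify in $M$. Let $V$ be a finite $\FF_p\Gamma$-module and $\hat V=\Hom(V,\mu_p)$.

\begin{definition}
A cocycle $z\in Z^1(\Omega,V)$ is \emph{admissible} if every $v\notin S$ at which it is ramified splits completely in $M$. It is a \emph{Scholz cocycle} if, in addition, the groups $z(\Omega_v)$ at these primes have order $p$ and generate the $\Gamma$-module $V$.
\end{definition}

For a set of primes $\Sigma\supset S$, let $\Omega_\Sigma$ be the largest quotient of $\Omega$ unramified outside $\Sigma$. We use three standard facts. The first two are Poitou--Tate duality \cite[Theorem I.4.10]{Mi}, and the third follows from Chebotarev's theorem.
\begin{enumerate}[(D1)]
\item The groups of classes in $H^2(\Omega_\Sigma,\hat V)$ and $H^1(\Omega_\Sigma,V)$ that are locally trivial on $\Sigma$ are finite, and dual under $(\beta,z)\mapsto\int(\beta\cup z,(b_v))$. For $v\in\Sigma$, one may take $b_v=\beta\cup a_v$ with $da_v=z$ on $\Omega_v$, or $b_v=e_v\cup z$ with $de_v=\beta$ on $\Omega_v$. The other $b_v$ are unramified.
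\item Let $\Sigma=\Sigma_1\sqcup\Sigma_2$ be finite. A family of local classes on $\Sigma_1$ comes from $H^1(\Omega_\Sigma,V)$ if it is orthogonal to all classes in $H^1(\Omega_\Sigma,\hat V)$ that are locally trivial on $\Sigma_2$.
\item There is a finite set $S^*$ of primes outside $S$, split in $M$, with the following property. A homomorphism $\Omega_M\to\FF_p$ which is unramified outside $S\cup S^*$ and locally trivial at all primes above $S^*$ is zero.
\end{enumerate}

The pigeonhole argument in the next proof goes back to Shafarevich and Neukirch; compare \cite{N} and \cite[Section 9]{D}.

\begin{lem}\label{lem:scholz}
Let $z$ be admissible. Suppose that $\sum_{v\in S}\inv_v\alpha(z\cup z)=0$ for every equivariant alternating pairing $\alpha:V\times V\to\mu_p$. Then there are a free $\FF_p\Gamma$-module $I$, a map $I\to V$, and an admissible $\xi\in Z^1(\Omega,I)$ whose class is locally trivial on $S$, such that the sum of $z$ and the image of $\xi$ is a Scholz cocycle.
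\end{lem}
\begin{proof}
Identify $\mu_p$ with $\FF_p$. For $x\in M^\times$, let $\chi_x$ be its Kummer character and $[x,\mathfrak{P}]$ its $p$-th power residue symbol. Then $[\gamma x,\gamma\mathfrak{P}]=\kappa(\gamma)[x,\mathfrak{P}]$ for $\gamma\in\Gamma$. Put $\gamma*a=\kappa(\gamma)^{-1}\gamma a$ for $a\in V$.

At a prime $\mathfrak{P}$ of $M$ not above $S$, with uniformizer $\varpi$, write $z=\chi_\varpi a_{\mathfrak{P}}+\chi_{nr}f_{\mathfrak{P}}$, where $\chi_{nr}$ is unramified with value $1$ on Frobenius. Let the $\mathfrak{P}_i$ represent the $\Gamma$-orbits of primes with $a_{\mathfrak{P}}\ne0$, and denote their data by $a_i,f_i$. The invariant of $\alpha(z\cup z)$ below $\mathfrak{P}_i$ is $\pm2\alpha(a_i,f_i)$, with a fixed sign. So reciprocity and the hypothesis give $\sum_i\alpha(a_i,f_i)=0$.

Choose a basis $(e_j)$ of $V$, write $f_i=-2\sum_jm_{ij}e_j$, and put $g_j=\sum_im_{ij}a_i$. Then every $\alpha$ kills $\sum_jg_j\otimes e_j$. Call an array $\ell_{jl}(\gamma)\in\FF_p$ \emph{symmetric} if $\ell_{jl}(\gamma)=\kappa(\gamma)\ell_{lj}(\gamma^{-1})$. For symmetric $\ell$, the tensors $\sum\ell_{jl}(\gamma)(\gamma*e_l)\otimes e_j$ fill the span of the elements $(\gamma*a)\otimes a'+\gamma^{-1}a'\otimes a$. The bilinear forms that kill this span are exactly the pairings $\alpha$. Hence there is a symmetric $\ell$ with
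\begin{equation}\label{eq:link}
g_j+\sum_{l,\gamma}\ell_{jl}(\gamma)\,\gamma*e_l=0\qquad\text{for all }j.
\end{equation}

Call $\pi\in M$ \emph{good} if it is a $p$-th power at all primes above $S$ and generates a prime ideal, not above $S$, which is split over $K$ and at which $z$ is unramified. By Chebotarev's theorem, infinitely many primes have a good generator with prescribed residue symbols at finitely many primes not above $S$. For good $\pi$, Artin reciprocity gives $z(\mathrm{Frob}_\pi)=\sum_{\mathfrak{P}}[\pi,\mathfrak{P}]a_{\mathfrak{P}}$. Likewise $[\pi,\pi']=[\pi',\pi]$ for good elements generating different primes.

For $\nu=1,2,\dots$ in turn, choose good elements $\pi^\nu_j$, all lying over different primes of $K$, such that $[\pi_j^\nu,\gamma\mathfrak{P}_i]$ is $m_{ij}$ for $\gamma=1$ and $0$ otherwise, and such that
\begin{equation}\label{eq:cross}
[\gamma\pi_l^{\nu'},\pi_j^{\nu}]=\ell_{jl}(\gamma)-\ell^\nu_{jl}(\gamma)\qquad\text{for }\nu<\nu'.
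\end{equation}
Here $\ell^\nu_{jl}(\gamma)=[\gamma\pi_l^\nu,\pi_j^\nu]$, with $\ell^\nu_{jj}(1)=0$. The arrays $\ell^\nu$ are symmetric, and $\ell^\nu=\ell^{\nu'}$ for some $\nu<\nu'$. For this pair, (\ref{eq:cross}) also holds with $\nu$ and $\nu'$ interchanged, by symmetry.

Let $I$ be free on symbols mapping to the $e_l$. Let $\xi$ correspond, under Shapiro's lemma, to the Kummer characters of the elements $x_l=\pi_l^\nu\pi_l^{\nu'}$. On $\Omega_M$, the new cocycle is $z+\sum_{l,\gamma}\chi_{\gamma x_l}\,\gamma*e_l$. At $\mathfrak{P}_i$ it equals $\chi_\varpi a_i$, since $f_i+2\sum_lm_{il}e_l=0$. At $\pi_j^\nu$ and $\pi_j^{\nu'}$, it maps inertia onto $\langle e_j\rangle$, and its value on Frobenius is congruent modulo $e_j$ to the left side of (\ref{eq:link}). So it is a Scholz cocycle.
\end{proof}

\begin{lem}\label{lem:linear}
Let $\lambda$ be a character of $H^2(\Gamma,\hat V)$. After conjugating the subgroups $\Omega_v$ for $v\in S$ by elements of $\Omega_M$, there is a Scholz cocycle $z$ which vanishes identically on them and satisfies
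\[
\int(\beta\cup z,(b_v))=\lambda(\beta)
\]
for every normalized $\beta\in Z^2(\Gamma,\hat V)$. Here $b_v=0$ if $v\in S$ or $z$ is ramified at $v$, and $b_v$ is unramified otherwise.
\end{lem}
\begin{proof}
Let $\mathcal{Z}(V)$ be the group of admissible cocycles $z$ equipped with elements $a_v\in V$, for $v\in S$, such that $z=da_v$ on $\Omega_v$. Define $\langle\beta,z\rangle$ by the integral in the statement, but with $b_v=\beta\cup a_v$ for $v\in S$. If $\beta=d\theta$ for a cochain $\theta$ on $\Omega_S$, then we may use the global primitive $\theta\cup z$. The terms at $S$ become coboundaries, and so
\begin{equation}\label{eq:theta}
\langle\beta,z\rangle=-\sum_{v\notin S,\ v\text{ split in }M}\inv_v(\theta\cup z).
\end{equation}
This vanishes when $\theta$ factors through $\Gamma$. We thus have a pairing between $H^2(\Gamma,\hat V)$ and $\mathcal{Z}(V)$, which is natural in $V$.

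Suppose that $\beta$ pairs trivially with $\mathcal{Z}(V)$. Taking $z=0$ and $a_v\in V^{\Omega_v}$, we see from local duality that $\beta$ is locally trivial on $S$. By (D1), we have $\beta=d\theta$ on $\Omega_S$. By (\ref{eq:theta}) and (D2), some cocycle $\theta'$ on $\Omega_{S\cup S^*}$ agrees with $\theta$ on $\Omega_v$ for all $v\in S^*$. The coboundary $\beta$ of $\theta-\theta'$ vanishes when either argument lies in $\Omega_M$. So $\theta-\theta'$ restricts to an equivariant homomorphism on $\Omega_M$, which is zero by (D3). Then $\theta-\theta'$ factors through $\Gamma$, and the class of $\beta$ is zero.

It follows that $\lambda=\langle\,\cdot\,,z\rangle$ for some $z\in\mathcal{Z}(V)$. Lemma~\ref{lem:scholz} applies to $z$, since $z$ is locally trivial on $S$. The cocycle $\xi$ underlies an element of $\mathcal{Z}(I)$, and $H^2(\Gamma,\hat I)=0$. So we may assume that $z$ is a Scholz cocycle.

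Now $z(\Omega_M)=V$. For $v\in S$, choose $\omega\in\Omega_M$ with $z(\omega)=a_v$, and write $g'=\omega g\omega^{-1}$ for $g\in\Omega_v$. Then $z(g')=0$. If $db=c$ with $b$ valued in $\mu_p$, then expanding $db$ shows that $b(g_1,g_2)-b(g_1',g_2')$ differs by a coboundary from
\[
c(\omega,g_1,g_2)-c(g_1',\omega,g_2)+c(g_1',g_2',\omega).
\]
For $c=\beta\cup z$, this expression is $\beta\cup a_v$. So the local term with $b_v=\beta\cup a_v$ on $\Omega_v$ equals the local term with $b_v=0$ on $\omega\Omega_v\omega^{-1}$.
\end{proof}

The last lemma is purely cohomological. Let $x_1,\dots,x_d$ be the coordinate cocycles $V^d\rtimes\Omega\to V$. For $c\in H^3(V\rtimes\Omega,\mu)$ and a $V$-valued cocycle $x$, write $c(x)$ for the pullback of $c$ along the homomorphism defined by $x$. Put
\[
\Delta^dc=\sum_{J\subset\{1,\dots,d\}}(-1)^{d-|J|}\,c\Big(\sum_{i\in J}x_i\Big)\in H^3(V^d\rtimes\Omega,\mu).
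\]

\begin{lem}\label{lem:diff}
If $c\ne0$, then $\Delta^dc=\beta\cup x_d$ for some $d\in\{1,2,3\}$ and some non-zero $\beta\in H^2(V^{d-1}\rtimes\Omega,\hat V)$.
\end{lem}
\begin{proof}
We have $\Delta^1c=c$, because $H^3(\Omega,\mu)=0$. The class $\Delta^4c$ lies in the image of the idempotent $\prod_{i=1}^4(1-p_i^*)$, where $p_i$ sets the $i$-th coordinate to zero. By the K\"unneth theorem, this idempotent kills $H^j(V^4,\mu)$ for $j\le3$. By the Hochschild--Serre spectral sequence it kills $H^3(V^4\rtimes\Omega,\mu)$, so $\Delta^4c=0$.

Take the least $d\ge1$ with $\Delta^{d+1}c=0$. Regard $c'=\Delta^dc\ne0$ as a class on $V\rtimes\Omega'$, where $\Omega'=V^{d-1}\rtimes\Omega$. It vanishes on $\Omega'$, and $\Delta^{d+1}c=0$ says that it is additive in $x_d$. In particular, the automorphism $-1$ of $V$ negates $c'$.

As $\mu$ is divisible, $H^j(V,\mu)=\Hom(H_j(V,\ZZ),\mu)$. We have $H_2(V,\ZZ)=\bigwedge^2V$, and $H_3(V,\ZZ)$ embeds in $H_3(V,\FF_p)=\bigwedge^3V\oplus(V\otimes V)$; see \cite[Section V.6]{Br}. Thus $-1$ acts trivially on $H_2(V,\ZZ)$ and on $H_3(V,\ZZ)/\bigwedge^3V$. An additive class kills the Pontryagin products, which span $\bigwedge^3V$. As $p$ is odd, $c'$ therefore has zero image in $E_\infty^{0,3}$, and then in $E_\infty^{1,2}$. Every element of $E_\infty^{2,1}$ is represented by some $\beta\cup x_d$. For suitable $\beta$, the class $c'-\beta\cup x_d$ is then inflated from $\Omega'$. It vanishes on $\Omega'$, so it is zero.
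\end{proof}

\section{Proof of Theorem~\ref{thm:E}}\label{s:9}

We begin with an observation on Scholz cocycles. In the setting of Section~\ref{s:8}, suppose that $M\supset\mu_{m^2}$, where $m$ is a power of $n$ divisible by $n^2$. Let $z$ be a Scholz cocycle and $v\notin S$. If $z$ is unramified at $v$, let $\Xi_v$ be the unramified quotient of $\Omega_v$. Otherwise $z|_{\Omega_v}$ cuts out $K_v(\varpi^{1/p})$ for a uniformizer $\varpi$, and we let $\Xi_v=\Gal(K_v(\varpi^{1/m})/K_v)$. In both cases $\Omega_v\to V\rtimes\Gamma$ factors through $\Xi_v$, and the maps
\begin{equation}\label{eq:Xi}
H^3(V\rtimes\Gamma,\mu_m)\to H^3(\Xi_v,\mu_m),\qquad H^2(\Xi_v,\mu_m)\to H^2(\Omega_v,\mu_m)
\end{equation}
are zero. In the ramified case, this is because inflation vanishes from $\ZZ/p$ to $\ZZ/m$ in degree $3$, and from $\ZZ/m$ to $\ZZ/m^2$ in degree $2$.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
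We use induction on $|N|$, the case $N=1$ being trivial. By the Feit--Thompson theorem, $N$ has a characteristic subgroup $N_1$ such that $V=N/N_1$ is a non-trivial elementary abelian $p$-group. Put $\bar E=E/N_1$ and $Y=Y(E/U^0,\bar E/U^0)$. Since $U/U^0$ embeds in $\prod_{\ell\mid n}\ZZ_\ell^\times$, the group $Y$ is finite by Lemma~\ref{lem:rel} (a).

Choose a pair $(c_y,e_y)$ representing each $y\in Y$, and inflate it to $\bar E$ and $E$. A section $\rho:\Omega\to\bar E$, together with an adelic point $(h'_v)$ lifting it, defines a character of $Y$ by
\begin{equation}\label{eq:obs}
y\longmapsto\int(\rho^*c_y,(h_v'^*e_y)).
\end{equation}
The value depends only on the class of $(c_y,e_y)$ in $Y(E,\bar E)$, and we will change the pairs within these classes. Our aim is to make (\ref{eq:obs}) vanish. Let $Y_0$ be the subgroup of those $y$ for which $c_y$ is a coboundary on $\bar E$. For $y\in Y_0$ we arrange that $c_y=0$, so that $e_y$ is a cocycle on $E$.

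\smallskip
\emph{Step 1: some section $\rho_0$ of $\bar E$ is lifted by a variant orthogonal to all $e_y$ with $y\in Y_0$.}

Let $\epsilon\in Z^2(\Omega,V)$ represent $\bar E$, and write $\epsilon=dx$ on $\bar E$. The lifts $h_v$ show that $\epsilon$ is locally trivial everywhere. For an everywhere locally trivial $\eta\in H^1(\Omega,\hat V)$, write $\epsilon\cup\eta=d\theta$ on $\Omega$. The pairing of any adelic point with the cocycle $x\cup\eta-\theta$ is the pairing of $\epsilon$ and $\eta$ in (D1). It vanishes by Lemma~\ref{lem:formal}. So $\bar E=V\rtimes\Omega$, and we now let $x$ be its coordinate cocycle.

Choose $m$ as above, and then $U_1=\Omega_{M_1}\subset U$ with $M_1\supset\mu_{m^2}$, so that $x$ and the $e_y$ for $y\in Y_0$ are defined on $E/U_1$, the latter with values in $\mu_m$. By Lemma~\ref{lem:formal}, some variant $(h'_v)$ is orthogonal to these $e_y$, to all $x\cup\eta$ with $\eta\in H^1(\Gal(M_1/K),\hat V)$, and to all $\alpha(x\cup x)$ with $\alpha$ as in Lemma~\ref{lem:scholz}. Let $S_1\supset S$ be finite and contain the primes at which $M_1$ or $h'_v$ is ramified.

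We apply Section~\ref{s:8} to $M_1$ and $S_1$. By (D3), a class in $H^1(\Omega_{S_1\cup S_1^*},\hat V)$ that is locally trivial on $S_1^*$ is inflated from $\Gal(M_1/K)$. So by (D2), the classes $x\circ h'_v$ for $v\in S_1$ come from an admissible cocycle. By Lemma~\ref{lem:scholz}, they come from a Scholz cocycle. Let $\rho_0$ be the corresponding section.

For $v\in S_1$, conjugate $h'_v$ by an element of $N$ so that it lifts $\rho_0$. For $v\notin S_1$, replace it by a lift of $\Xi_v\to\bar E/U_1$ to $E/U_1$. Such a lift exists, because either $\Xi_v=\hat\ZZ$, or $\Xi_v$ is cyclic of order $m$ and maps into $V$. By (\ref{eq:Xi}), these lifts contribute nothing to the pairing with $e_y$. This completes Step 1, and we rename the new variant $(h_v)$.

\smallskip
\emph{Step 2: a family of twists of $\rho_0$.}

Use $\rho_0$ to identify $\bar E$ with $V\rtimes\Omega$. As $H^3(\Omega,\mu)=0$, we may assume that every $c_y$ vanishes identically on $\Omega$. For $y\notin Y_0$, Lemma~\ref{lem:diff} gives
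\begin{equation}\label{eq:top}
\Delta^{d}c_y=\beta_y\cup x_{d}\qquad\text{with }d=d(y)\le3\text{ and }\beta_y\ne0.
\end{equation}
Enlarge $m$, and then choose $U_2=\Omega_{M_2}\subset U_1$ with $M_2\supset\mu_{m^2}$ and with image in $\bar E$ contained in $\rho_0(\Omega)$. Put $\Gamma=\Gal(M_2/K)$, so that $\bar E/U_2=V\rtimes\Gamma$. We make these choices so that all $c_y$ and $e_y$ are defined modulo $U_2$ with values in $\mu_m$, and so that (\ref{eq:top}) holds in $H^3(V^d\rtimes\Gamma,\mu_m)$. Let $S_2\supset S$ be finite and contain the primes at which $M_2$ or $h_v$ is ramified.

Let $r$ be large. Lemma~\ref{lem:linear}, for $M_2$, $S_2$ and any character, gives a Scholz cocycle $z'$ with values in $V^r$. It cuts out a field $M_3$ with group $\Gamma'=V^r\rtimes\Gamma$. Let $\lambda_1,\dots,\lambda_t$ be all the characters of $H^2(\Gamma',\hat V)$. Apply Lemma~\ref{lem:linear} again, to $M_3$, the union of $S_2$ with the primes at which $z'$ ramifies, the module $V^t$, and the character $(\lambda_1,\dots,\lambda_t)$. Call the result $z''$. Both applications conjugate some $\Omega_v$ by elements of $U_2$. We conjugate the $h_v$ by the same elements, which does not change them modulo $U_2$.

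Each of $z',z''$ vanishes on $\Omega_v$ when the other is ramified at $v$. So $z=(z',z'')$ is a Scholz cocycle for $M_2$ and $S_2$, and it vanishes on $\Omega_v$ for $v\in S_2$. For a cocycle $c\in Z^3(V^{r+t}\rtimes\Gamma,\mu_m)$ that vanishes on $\Gamma$, put
\[
\tau(c)=\int(c(z),(b_v)),
\]
where $b_v=0$ for $v\in S_2$, and $b_v$ is inflated from $\Xi_v$ otherwise. By (\ref{eq:Xi}), this is well defined and additive. It depends only on the class of $c$. Indeed, if $c=db$, we may assume that $b$ vanishes on $\Gamma$, and then use $b$ for all the primitives.

Regard each $\varphi\in\FF_p^{r+t}$ as a map $V^{r+t}\to V$, and let $\rho_\varphi$ be the section given by the cocycle $\varphi\circ z$. It is lifted by a variant: keep $h_v$ for $v\in S_2$, and lift on $\Xi_v$ for $v\notin S_2$, as in Step 1. The character (\ref{eq:obs}) is then
\[
\omega_\varphi(y)=\sum_{v\in S_2}\inv_v(h_v^*e_y)+\tau(\varphi^*c_y).
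\]
The first term does not depend on $\varphi$, and $\omega_\varphi$ vanishes on $Y_0$ by Step 1.

\smallskip
\emph{Step 3: we have $\omega_\varphi=0$ for some $\varphi\ne0$.}

Write $\mathbf{e}(a)=\exp(2\pi ia)$, and $\mathbb{E}$ for an average. Fix $y\notin Y_0$. By (\ref{eq:top}), the $d$-th difference at $0$ of the function $\varphi\mapsto\omega_\varphi(y)$, in the directions $\varphi_1,\dots,\varphi_d$, is
\[
D(\varphi_1,\dots,\varphi_d)=\tau\big((\varphi_1,\dots,\varphi_{d-1})^*\beta_y\cup\varphi_d\big).
\]
This is additive in $\varphi_d$, so it is also the $d$-th difference at every other point. For a complex function $f$ on a finite abelian group and a subgroup $X$, the Cauchy--Schwarz inequality gives
\[
|\mathbb{E}f|^2\le\mathbb{E}_{\varphi'\in X}\mathbb{E}_\varphi f(\varphi+\varphi')\overline{f(\varphi)}.
\]
Applying it $d$ times, we get
\[
|\mathbb{E}_\varphi\mathbf{e}(\omega_\varphi(y))|^{2^d}\le\mathbb{E}_{\varphi_1,\dots,\varphi_{d-1}\in\FF_p^r}\ \mathbb{E}_{\varphi_d\in\FF_p^t}\ \mathbf{e}(D(\varphi_1,\dots,\varphi_d)).
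\]

Suppose that $\varphi_1,\dots,\varphi_{d-1}\in\FF_p^r$ are linearly independent. They define a split surjection $\Gamma'\to V^{d-1}\rtimes\Gamma$, so the pullback $\beta'\in H^2(\Gamma',\hat V)$ of $\beta_y$ is not zero. By the choice of $z''$, the value of $D$ at the $i$-th basis vector of $\FF_p^t$ is $\lambda_i(\beta')$. One of these values is non-zero, so the inner average vanishes. The proportion of dependent tuples is at most $(p+1)p^{-r}$. Hence the proportion of $\varphi$ with $\omega_\varphi=0$ is
\[
\frac1{|Y|}\sum_{y\in Y}\mathbb{E}_\varphi\mathbf{e}(\omega_\varphi(y))\ \ge\ \frac1{|Y|}-\big((p+1)p^{-r}\big)^{1/8}.
\]
For large $r$ this exceeds $p^{-r}$, which proves the claim.

\smallskip
\emph{Step 4: induction.}

Let $\rho=\rho_\varphi$ for such a $\varphi$, and let $(h'_v)$ be the variant lifting it. The map $\Omega\to\bar E/U^0$ induced by $\rho$ is onto modulo $V$. The inertia groups at the primes where $z$ ramifies map into $V$, and their images generate the module $V$ because $\varphi\ne0$. So the map is onto.

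Let $E'$ be the preimage of $\rho(\Omega)$ in $E$, and put $U'=U\cap E'$. Then $(E',U')$ is an embedding problem with kernel $N_1$, whose field $M'$ contains $M$. By the surjectivity just proved, $E'/U'^0=E/U^0$ and $\Omega/U'^0=\bar E/U^0$. Since $\omega_\varphi=0$, Lemma~\ref{lem:rel} (b) shows that $(h'_v)$ is orthogonal to $B(E',U')$.

Apply the induction hypothesis, with $S$ enlarged by the primes at which $h'_v$ is ramified. The added primes split in $M$, and so do all primes that split in $M'$. The resulting section of $E'$ is therefore the required section of $E$.
\end{proof}

\section{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{s:10}

It suffices to prove Theorem~\ref{thm:B}. Let $h\in\Hom(\Omega,G)$ be weakly ramified outside $T$, and let $r\in\HH(K)$ be the reduced resolvend of a generator of $K_h$. For $v\notin T$, take $u_v$ and $g_v$ from Theorem~\ref{thm:local}, using Proposition~\ref{prop:tame} when $h_v$ is tame. For $v\in T$, put $u_v=1$ and $g_v=1$. Define
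\[
\xi(h)=r^{-1}u\,\Th(g).
\]
The invariants of $h^*b$ sum to zero, so
\begin{equation}\label{eq:rec}
\psi_b(g)+\sum_{v\in T}\inv_v(h_v^*b)=0\qquad\text{for all }b\in\mathcal{B}(G).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $h$ agree with $h_0$ on $T$ up to conjugacy. The id\`ele $c$ of Definition~\ref{def:cl} satisfies $\rag(c)=\xi(h)/\xi(h_0)$. By (\ref{eq:rec}) for $h$ and $h_0$, it satisfies (\ref{eq:main}).

Conversely, let $c$ satisfy (\ref{eq:main}). We will realize $j(c)$ by a field as in (b). Write
\begin{equation}\label{eq:target}
\rag(c)\,\xi(h_0)=r_1^{-1}u_1\Th(g_1),
\end{equation}
where $r_1\in\HH(K)$, $u_1\in\prod_{v\notin T}\HH(\OO_v)$, and $g_1$ is trivial on $T$ and satisfies (\ref{eq:rec}) with $h_0$ in place of $h$.

\emph{Choice of the ramification.} Put $n=w_K|G|$. Let $S_0$ be a finite set of primes which generates the ideal class group of $K$ and contains $T$, the primes dividing $n$, and the set given in (b). Let $\mathcal{N}$ consist of the $g\in J^0(\Lambda)$ such that $\Th(g_v)$ lies in $\HH(\OO_v)$ for all $v$, and in $\rag(\Det\GG(\OO_v))$ for $v\in S_0$. By Lemma~\ref{lem:nr}, this is an open subgroup. By class field theory, there is a finite Galois extension $M/K$ such that
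\begin{equation}\label{eq:M}
\Lambda(K_v)^\times\subset\Lambda(K)^\times\mathcal{N}\qquad\text{for all $v$ split completely in $M$}.
\end{equation}

By Chebotarev's theorem for the fields $K(C)$, the coset $g_1\Lambda(K)^\times\mathcal{N}$ contains an id\`ele $f=\prod_{v\in S_1}f_{v,s_v}$. Here $S_1$ is a set of primes outside $S_0$ and unramified in $M$, and the $s_v$ represent all the orbits in $\mathcal{C}$. We may assume that $g_1=f$ in (\ref{eq:target}). Indeed, the principal factor can be absorbed into $r_1$. The factor from $\mathcal{N}$ can be absorbed into $u_1$ outside $T$ and into $c$ on $T$, which does not change $j(c)$.

Put $\bar h=\delta(r_1)$. Applying $\delta$ to (\ref{eq:target}) gives
\[
\bar h_v=h_{0,v}^{ab}\quad(v\in T),\qquad\bar h_v=\delta(u_{1,v})\,\delta\Th(f_v)\quad(v\notin T).
\]
Define $h'_v:\Omega_v\to G$ as follows. For $v\in T$, take $h_{0,v}$. For $v\in S_1$, take a tame homomorphism with $\sigma\mapsto s_v$; one exists because $\Omega_v$ fixes the class of $s_v$. For all other $v$, take an unramified lift of $\bar h_v$. Then $(h'_v)^{ab}=\bar h_v$ outside $S_1$, and on $S_1$ the two differ by an unramified homomorphism.

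\emph{Construction of the field.} Regard $(h'_v)$ as an adelic point of $E=G\times\Omega$, with $U=\Omega_M$. Let $b\in B(E,U)$. Its restriction to $G$ lies in
\[
\Hom(H_2(G,\ZZ),\mu)^\Omega=\Hom(H_2(G,\ZZ),\mu_K),
\]
so it comes from some $b_0\in H^2(G,\mu_K)$. By the Hochschild--Serre spectral sequence,
\[
b=b_0+\eta\cup x+b_1,
\]
where $x:E\to G^{ab}$ is the projection, $\eta\in H^1(\Omega,\Hom(G^{ab},\mu))$, and $b_1\in H^2(\Omega,\mu)$. Taking $u=1$ in the definition of $B(E,U)$ shows that $b_0\in\mathcal{B}(G)$. Taking $t=1$ shows that $\eta$ vanishes on $U^0$, so $\eta$ is unramified on $S_1$.

The adelic point is orthogonal to $b_1$ by reciprocity. It is orthogonal to $b_0$ by Proposition~\ref{prop:tame}, since $f$ satisfies (\ref{eq:rec}). Its pairing with $\eta\cup x$ is $\sum_v\inv_v(\eta\cup\bar h)=0$. So Theorem~\ref{thm:E} applies, with $S$ the union of $S_0$, $S_1$, and the primes ramified in $M$.

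We obtain $h\in\Hom(\Omega,G)$ which is conjugate to $h'_v$ at each $v\in S$, and whose other ramified primes split in $M$. It is tame outside $T$ and unramified on $S_0\setminus T$. Its image contains a conjugate of every $s_v$, and hence meets every conjugacy class of $G$. So $h$ is onto, and $K_h$ is a field.

\emph{Computation of the class.} Let $c'$ be the id\`ele of Definition~\ref{def:cl} for $h$ and $h_0$. By (\ref{eq:M}), we have $\xi(h)=r^{-1}u\,\Th(f\lambda\nu)$ with $\lambda\in\Lambda(K)^\times$ and $\nu\in\mathcal{N}$. Hence
\[
\rag(c'/c)=r_2^{-1}u_2,\qquad\text{where }r_2\in\HH(K)\text{ and }u_2=uu_1^{-1}\Th(\nu)\in\prod_v\HH(\OO_v).
\]
Thus $\delta(r_2)$ restricts to $\delta(u_{2,v})$ at each $v$, and it is unramified everywhere. It is trivial on $S_0$, because $\delta(u_v)=\delta(u_{1,v})$ and $\delta\Th(\nu_v)=1$ there. It has odd order and $S_0$ generates the class group, so $\delta(r_2)=1$. Therefore $r_2\in\rag(Z(K))$, and $u_{2,v}\in\rag(\Det\GG(\OO_v))$ for all $v$ by Lemma~\ref{lem:nr}. Since $\ker(\rag)\subset\Det\GG(\OO_v)$, we conclude that $j(c')=j(c)$.
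\end{proof}

\section{Proof of Theorem~\ref{thm:C}}\label{s:11}

Both arguments apply to the linear and the unitary case.

\begin{proof}[Proof of Theorem~\ref{thm:C} (a)]
Consider the group of quadruples $(c,r,u,g)$ with $\rag(c)=r^{-1}u\,\Th(g)$, where $r\in\HH(K)$, $u\in\prod_v\HH(\OO_v)$, and $g\in J(\Lambda)$. It maps onto $\St(\OO_KG)$. By Theorem~\ref{thm:A}, the subgroup where $g\in J^0(\Lambda)$ maps onto $\mathcal{A}(\OO_KG)$. At every $v$, the homomorphism $\delta\Th(g_v)$ differs from the global homomorphism $\delta(r)$ by an unramified one. By Lemma~\ref{lem:ab} and reciprocity, $\psi_b(g)=0$ for all $b\in\mathcal{B}_{ab}(G)$. So the index of the subgroup divides $|\mathcal{B}(G)/\mathcal{B}_{ab}(G)|$, and we conclude by (\ref{eq:B0}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C} (b)]
Let $p^k$ exactly divide $w_K$. Then $\varepsilon=(\kappa-1)/p^k\bmod p$ is a non-zero character $\Omega\to\ZZ/p$, which cuts out $K(\mu_{p^{k+1}})$. We also regard it as a character of the id\`eles of $K$.

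\emph{The group.} Let $\tilde G$ consist of the pairs $(x,y)$ with $x\in(\ZZ/p^{2k+1})^4$ and $y\in\bigwedge^2(\ZZ/p^{k+1})^4$, with the product
\[
(x,y)(x',y')=(x+x',\ y+y'+\tfrac12x\wedge x').
\]
The commutator of these two elements is $(0,x\wedge x')$. Put $y_0=e_1\wedge e_2+e_3\wedge e_4$, $z=(0,p^ky_0)$, and $G=\tilde G/\langle z\rangle$.

No non-trivial power $z^i$ is a commutator. Otherwise, lifting $x$ and $x'$ to $\ZZ^4$, we would get an integral bivector $p^{-k}x\wedge x'$ of square zero that is congruent to $iy_0$ modulo $p$. But $y_0\wedge y_0\not\equiv0\pmod p$. So, identifying $z$ with $\zeta_p$, we see that $\tilde G$ defines a class $b\in\mathcal{B}(G)$. We write its characters with values in $\langle z\rangle=\ZZ/p$.

Let $C$ be the class of the image $s$ of $\tilde s=(x,y)$, and let $\omega\in\Omega_{K(C)}$. Then $(\kappa(\omega)-1)x=0$. If $\varepsilon(\omega)=0$, then $\tilde s^{\kappa(\omega)-1}=1$, and so $\psi_{b,C}(\omega)=0$. If $\varepsilon(\omega)\ne0$, then $x\equiv0\pmod{p^{k+1}}$, and $\tilde s$ is central. In this case $\tilde s^{\kappa(\omega)-1}$ lies in $\langle z\rangle$, and
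\begin{equation}\label{eq:ex}
\psi_{b,C}(\omega)=-y_{12}\,\varepsilon(\omega),
\end{equation}
where $y_{12}$ is the coefficient of $e_1\wedge e_2$ in $y$.

\emph{The character.} Reducing $(x_1,x_2,y_{12})$ modulo $p$ maps $G$ onto the Heisenberg group $H$ of order $p^3$ and exponent $p$. Let $\chi_0$ be its irreducible character of degree $p$ with central character $\zeta_p^{y_{12}}$. It vanishes off the centre and has trivial determinant. So $\chi=\chi_0-\bar\chi_0$ lies in $R^0$ and is fixed by $\Omega$. If $x\equiv0\pmod p$, then $\langle\chi,s\rangle_*\equiv2y_{12}\pmod p$. With (\ref{eq:ex}), this gives $\langle\chi,C\rangle_*\,\varepsilon=-2\psi_{b,C}$ on $\Omega_{K(C)}$ for every $C$. Now $\Th(g)(\chi)$ is the product over the orbits of $N_{K(C)/K}(g(C))^{\langle\chi,C\rangle_*}$. Hence
\begin{equation}\label{eq:detect}
\varepsilon(\Th(g)(\chi))=-2\psi_b(g)\qquad\text{for all }g\in J(\Lambda).
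\end{equation}

We claim that $\varepsilon(u(\chi))=0$ for all $u\in\HH(\OO_v)$. This is clear for $v\nmid p$. For $v\mid p$, consider the generic element $X=\sum_{s\in H}X_ss$, and let $P\in\ZZ[\zeta_p][X_s]$ be its determinant in $\chi_0$. All the power sums $\chi_0(X^i)$ of its eigenvalues are divisible by $p$. By Newton's identities, so are the elementary symmetric functions of degrees $1,\dots,p-1$, and
\[
P\equiv\chi_0(X^p)/p\equiv\sum_sX_s^p\pmod p.
\]
The second congruence follows by grouping the terms of $X^p$ under cyclic rotation. The determinant in $\bar\chi_0$ is obtained by conjugating the coefficients of $P$, so it is congruent to $P$ modulo $p(\zeta_p-1)$. Hence $u(\chi)\equiv1$ modulo $p(\zeta_p-1)$, and $K_v(u(\chi)^{1/p})/K_v$ is unramified. So the $p$-th Hilbert symbol of $u(\chi)$ and the unit $\zeta_{p^k}$ is trivial, which is the claim.

It follows that $j(c)\mapsto\varepsilon(c(\chi))$ is a well-defined character of the class group. It vanishes on $\mathcal{A}(\OO_KG)$, by (\ref{eq:detect}) and Theorem~\ref{thm:A}.

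\emph{A class that is not realized.} Let $s\in G$ be the image of $(0,y_0)$. It has order $p^k$, so its class is fixed by $\Omega$. It lies in $[G,G]$, so $\langle\chi',s\rangle_*$ is an integer for all $\chi'\in R$. Choose $v\nmid p$ with $\varepsilon(\mathrm{Frob}_v)\ne0$. Let $c$ be the id\`ele supported at $v$ with $c_v(\chi')=\pi^{\langle\chi',s\rangle_*}$. Then $\rag(c)=\Th(f_{v,s})$, so $j(c)\in\St(\OO_KG)$. But $\varepsilon(c(\chi))=2\varepsilon(\mathrm{Frob}_v)\ne0$, so $j(c)\notin\mathcal{A}(\OO_KG)$.
\end{proof}

\end{document}
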